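\documentclass[11pt]{article}
\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\bra}[1]{\left(#1\right)}
\newcommand{\cbra}[1]{\left\{#1\right\}}
\newcommand{\rc}[1]{{[#1,#1]}^n_1}

\title{The optimal spectral norm bound for high-dimensional realized covariance matrices with jumps}
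\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the realized covariance matrix computed from $n$ increments of a $d$-dimensional It\^o semimartingale whose jumps may have infinite variation. Under the assumptions of Koike (2023), we determine the largest possible order of its spectral norm, with upper and lower bounds that match up to a universal constant for all $d$ and $n$. When $d$ and $n$ are comparable, the order is $\log n$, while Koike's bound is $\log^4n$. The Bai--Yin order $1+d/n$ is valid for the whole class if and only if $\log d/\log n$ stays away from one. As an application, we remove the logarithmic factors from the sample size condition for estimating the number of relevant factors in a continuous-time weak factor model.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Z=(Z_t)_{t\in[0,1]}$ be a semimartingale in $\mathbb R^d$ on a stochastic basis $(\Omega,\mcl F,(\mcl F_t)_{t\in[0,1]},P)$. We ask how large the spectral norm of the realized covariance matrix
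\[
\rc Z=\sum_{i=1}^n(Z_{i/n}-Z_{(i-1)/n})(Z_{i/n}-Z_{(i-1)/n})^\top
\]
can be when the quadratic covariation $[Z,Z]_1$ has bounded spectral norm and $d$ grows with $n$. The question comes from the latent factor model
\begin{equation}\label{eq:factor}
Y_t=\beta F_t+Z_t
\end{equation}
for the log-prices of $d$ assets, in which $F$ is a low-dimensional factor process, $\beta$ is a loading matrix and $Z$ is the idiosyncratic part. Principal component analysis detects a factor when the eigenvalue it produces stands out from $\|\rc Z\|$. Weak factors produce eigenvalues of smaller order than $d$ \cite{BaNg23,Fr22}, so the precise size of $\|\rc Z\|$ decides which of them can be found. For a standard Wiener process this size is $1+d/n$, which we call the Bai--Yin order (cf.~\cite{Ve12}).

Early work on high-frequency factor models, such as \cite{AX17,Kong17,Pe19}, controls $\rc Z$ through entrywise estimates. For continuous $Z$, Christensen, Nielsen and Podolskij \cite{CNP23} came within a logarithm of the Bai--Yin order, and Koike \cite[Theorem 2.1]{Ko23} attained it. Koike also set $O_p(1+d/n)$ as the target for processes with arbitrary jump activity and cross-sectional dependence. For such processes he proved
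\begin{equation}\label{eq:koike}
\norm{\rc Z}=O_p\bra{(\log^2d)\bra{\frac dn\log(d\wedge n)+\log^2(d\wedge n)}}
\end{equation}
by combining Rudelson's method \cite{Ru99} with a Burkholder--Gundy inequality for matrices \cite[Theorems 2.2 and 2.3]{Ko23}. This is the closest earlier result, and the best one that we know to have been stated for the problem.

A second benchmark is provided by general inequalities for matrix martingales. These include the Freedman inequalities of \cite{Ol09,Tr11,BGM18,MR26} and the moment inequalities of \cite{DM23,Ma25,PXZ25}. Let $J$ be the jump martingale of $Z$, and view its $d\times n$ matrix of increments as the terminal value of a matrix martingale. The Freedman bound, like the Rosenthal--Burkholder bound of Peng, Xin and Zhang \cite{PXZ25}, then takes the form
\begin{equation}\label{eq:general}
\bra{\norm{\langle J,J\rangle_1}+\frac dn}\log(d+n)+\log^2(d+n)
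\end{equation}
for $\|\rc J\|$. Even when the predictable variation is bounded, this is of order $\log^2n$ for $d\asymp n$, and it never reaches the Bai--Yin order.

We find the exact answer. Under Koike's assumptions, the worst-case order of $\|\rc Z\|$ is
\begin{equation}\label{eq:regimes}
\varphi(d,n)\asymp
\begin{cases}
\dfrac{\log n}{\log(en/d)}&\text{if }d\leq n,\\[3mm]
\dfrac dn\log n&\text{if }n\leq d\leq n\log n,\\[3mm]
\dfrac dn\,\dfrac{\log d}{\log(ed/n)}+\log^2n&\text{if }d\geq n\log n.
\end{cases}
\end{equation}
Thus the target $O_p(1+d/n)$ is achieved for $d\asymp n^a$ with any $a\neq1$, and it is false for $d\asymp n$, where exactly one logarithm is needed. The ratio of \eqref{eq:regimes} to \eqref{eq:general} tends to zero whenever $d/(n\log n)$ tends to zero or infinity.

Two separate arguments give the upper bound. For $d\leq n\log n$, we split the jumps at a level that shrinks with the dimension. Large jumps are rare enough to be counted. For small jumps we apply It\^o's formula with a weight that decreases over each sampling interval. The resulting negative drift absorbs the troublesome part of the variance, playing the role of the self-bounding step in \cite{Ru99,Ko23}. For $d\geq n\log n$, we prove a dimension-free tail bound for every projection of an increment, and turn it into a bound on a trace exponential by the spectral shift formula for rank-one perturbations. The trace exponential method is due to \cite{AW02,Ol09,Tr11,Tr12}, and to \cite{BGM18} in continuous time. The idea of pairing tail bounds for all projections with rank-one resolvent identities is taken from Srivastava and Vershynin \cite{SV13}, who treat independent isotropic vectors by the barrier method of \cite{BSS12}. For the lower bound, the main construction chooses jump directions adaptively along a tree, so that increments of typical length line up and create a large eigenvalue.

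The upper and lower bounds are stated in Section \ref{sec:main}. Section \ref{sec:factor} draws their consequences for weak factor models. Section \ref{sec:proof} contains the proofs, apart from the localization step and three standard lemmas, which are left to the Appendix.

\paragraph{Notation}
We always take $d,n\geq3$. The Euclidean and maximum norms of a vector $x$ are $|x|$ and $|x|_\infty$, and $x^j$ is its $j$-th coordinate. The spectral and Frobenius norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$, and $I$ is an identity matrix. For symmetric matrices, $\lambda_j(A)$ is the $j$-th largest eigenvalue, $f(A)$ is defined by spectral calculus, and $A\preceq B$ means that $B-A$ is positive semidefinite. The relation $a\lesssim b$ means $a\leq Cb$ with a universal constant $C$. We use $\asymp$ and $\asymp_p$ for equality of orders and of orders in probability.

\section{Optimal spectral norm bounds for realized covariance matrices}\label{sec:main}

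We work with the model of \cite{Ko23}:
\begin{equation}\label{eq:ito}
Z_t=Z_0+\int_0^tb_sds+\int_0^t\sigma_sdW_s+\kappa(\delta)\star(\mu-\nu)_t+\kappa'(\delta)\star\mu_t.
\end{equation}
Here $W$ is a standard Wiener process of any finite dimension, and $b$ and $\sigma$ are progressively measurable. The Poisson random measure $\mu$ lives on $[0,1]\times E$, with $E$ Polish, and has compensator $\nu(dt,dz)=dt\,\lambda(dz)$ for a $\sigma$-finite measure $\lambda$. The function $\delta=(\delta_1,\dots,\delta_d)^\top$ is predictable. Truncation is coordinatewise: $\kappa(x)^j=x^j1_{\{|x^j|\leq1\}}$ and $\kappa'(x)=x-\kappa(x)$. Our notation for stochastic integrals follows \cite{JS}.

The non-asymptotic result uses Koike's boundedness condition.
\begin{enumerate}[label={\normalfont[SH]}]
\item\label{SH} For some constants $\Lambda\geq1$, $\ol\gamma>0$ and Borel functions $\gamma_1,\dots,\gamma_d:E\to[0,\infty)$:
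\begin{enumerate}[label=(\roman*)]
\item $|b_s|_\infty^2\leq\Lambda$, $\|\sigma_s\|^2\leq\Lambda$, $|\delta_j(s,z)|\wedge1\leq\gamma_j(z)$ and $\int_E\gamma_j^2\,d\lambda\leq\ol\gamma$ for all $\omega,s,z,j$;
\item $\|[Z,Z]_1\|\leq\Lambda$ almost surely.
\end{enumerate}
\end{enumerate}
For $\rho>0$ and $L\geq0$, put
\[
\Phi(\rho,L):=(1+\rho)\bra{1+\frac{L}{1+|\log\rho|}}+L(\rho\wedge L),
\qquad
\varphi(d,n):=\Phi\bra{\frac dn,\log(d\wedge n)}.
\]
This is the function whose order is displayed in \eqref{eq:regimes}.

\begin{theorem}\label{thm:upper}
Let \ref{SH} hold and let $\alpha\in(0,1)$. With probability at least $1-\alpha$,
\begin{equation}\label{eq:upper}
\norm{\rc Z}\leq C\Lambda\cbra{(1+\ol\gamma)\frac{d+\log(1/\alpha)}{n}+\Phi\bra{\frac{\ol\gamma d}{n},\log\frac{d\vee n}{\alpha}}},
\end{equation}
where $C$ is a universal constant.
\end{theorem}
If $\ol\gamma=1$ and $\alpha\geq1/(d\vee n)$, the right-hand side is at most a universal multiple of $\Lambda\varphi(d,n)$, by \eqref{eq:phi2} below. This range contains all the confidence levels allowed in \cite[Theorem 2.2]{Ko23}.

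The asymptotic result also needs nothing beyond the assumption made in \cite{Ko23}. Increasing $[0,1]$-valued stopping times $\tau_m$ form a \emph{localizing sequence} if $P(\tau_m=1)\to1$. A process is \emph{locally bounded} if, for some such sequence, it is bounded by a constant on each $(0,\tau_m]$.
\begin{enumerate}[label={\normalfont[H]}]
\item\label{H} The process $Z$ and its dimension $d$ may vary with $n$, and $\|[Z,Z]_1\|=O_p(\Lambda_n)$ for constants $\Lambda_n\geq1$. A locally bounded process $h$ and a localizing sequence $(\tau_m)$, neither depending on $n$, can be chosen so that:
\begin{enumerate}[label=(\roman*)]
\item $|b_s|_\infty^2+\|\sigma_s\|^2\leq\Lambda_nh_s$;
\item $|\delta_j(s,z)|\wedge1\leq\gamma^{(n)}_{m,j}(z)$ for $s\leq\tau_m$, where the Borel functions $\gamma^{(n)}_{m,j}$ satisfy $\ol\gamma_m:=\sup_n\max_j\int_E(\gamma^{(n)}_{m,j})^2d\lambda<\infty$ for each $m$.
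\end{enumerate}
\end{enumerate}

\begin{theorem}\label{thm:local}
Under \ref{H}, $\|\rc Z\|=O_p(\Lambda_n\varphi(d,n))$ as $n\to\infty$.
\end{theorem}

The next theorem shows that this order cannot be lowered for any $d$ and $n$.

\begin{theorem}\label{thm:lower}
There exist a universal constant $c>0$ and a stochastic basis equipped with $W$ and $\mu$ that have the following property. For all $d,n\geq3$, some process of the form \eqref{eq:ito} satisfies \ref{SH} with $\Lambda=\ol\gamma=1$ and
\[
P\bra{\norm{\rc Z}\geq c\,\varphi(d,n)}\geq\frac12.
\]
\end{theorem}

\begin{corollary}\label{coro:BY}
Fix a sequence $d=d_n$. The bound $\|\rc Z\|=O_p(\Lambda_n(1+d/n))$ holds for every sequence of processes satisfying \ref{H} if and only if
\[
\liminf_{n\to\infty}\left|\frac{\log d}{\log n}-1\right|>0.
\]
\end{corollary}

\begin{rmk}[Origin of the three regimes]
For $d\leq n$, the lower bound comes from a sampling interval that contains unusually many jumps. For $n\leq d\leq n\log n$, it comes from an interval with no jump at all, in which the compensator acts as a large drift. This mechanism saturates at $\log^2n$. For larger $d$, the remaining term in \eqref{eq:regimes} is produced by the alignment of many increments, none of which is exceptionally long.
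\end{rmk}

\begin{rmk}[Scope of the optimality]
Theorem \ref{thm:lower} concerns the dependence on $d$ and $n$ over the whole class \ref{SH}. Its examples have path-dependent jump coefficients, so smaller bounds may hold in subclasses such as L\'evy processes. We do not claim that \eqref{eq:upper} is optimal for values of $\alpha$ below every negative power of $d\vee n$.
\end{rmk}

\section{Application to the number of relevant factors}\label{sec:factor}

We return to \eqref{eq:factor}, with a non-random $\beta\in\mathbb R^{d\times r}$, and adopt the framework of \cite[Section 3]{Ko23}.
\begin{enumerate}[label={\normalfont[A\arabic*]}]
\item\label{A1} The $r$-dimensional semimartingale $F$ does not depend on $n$, and $[F,F]_1$ is a.s.~invertible. For some $1\geq\alpha_1\geq\dots\geq\alpha_r>0$, we have $\lambda_j(\beta^\top\beta)\asymp d^{\alpha_j}$, $j=1,\dots,r$.
\item\label{A2} Condition \ref{H} holds with $\Lambda_n=O(d^\eps)$ for every $\eps>0$.
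\end{enumerate}
Given $\tau\in(0,1)$, the number of relevant factors in the sense of \cite{Fr22} is $r_\tau:=\#\{j:\alpha_j>\tau\}$. Write $\hat\lambda_j=\lambda_j(\rc Y)$. Let $g$ be a slowly varying function tending to infinity, $\gamma>0$ a constant and $r\leq r_{max}<d$. Adapting \cite{BN02} and \cite{Pe19}, Koike considered the estimators
\[
\hat r^{BN}_\tau=\max\{j\leq r_{max}:\hat\lambda_j>d^\tau g(d)\},\qquad
\hat r^{P}_\tau=\max\cbra{j\leq r_{max}:\frac{\hat\lambda_j+d^\tau g(d)}{\hat\lambda_{j+1}+d^\tau g(d)}>1+\gamma},
\]
where $\max\emptyset=0$.

\begin{proposition}\label{prop:factor}
Let \ref{A1} and \ref{A2} hold, and suppose that
\begin{equation}\label{eq:dn}
d\to\infty\qquad\text{and}\qquad\Lambda_nd^{1-\tau}=O(n).
\end{equation}
Then $\hat\lambda_j\asymp_pd^{\alpha_j}$ for $j\leq r_\tau$, and $\hat\lambda_{r_\tau+1}=O_p(d^\tau)$. Moreover, $P(\hat r^{BN}_\tau=\hat r^P_\tau=r_\tau)\to1$.
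\end{proposition}

For bounded $\Lambda_n$, this replaces the requirement $d^{1-\tau}\log^2(d)\log(d\wedge n)=O(n)$ of \cite{Ko23} by $d^{1-\tau}=O(n)$. The estimators are unchanged, so we refer to \cite[Section 4]{Ko23} for their finite sample behavior.

\begin{rmk}[Necessity of the growth condition]
The eigenvalue bound fails without \eqref{eq:dn}. Let $Z$ be a standard Wiener process and suppose that $d^{1-\tau}/n\to\infty$. By \cite[Corollary 5.35]{Ve12}, $\lambda_n(\rc Z)\asymp_pd/n$. The increment matrices of $Y$ and $Z$ differ by a matrix of rank at most $r$, so $\hat\lambda_{r+1}\geq\lambda_{2r+1}(\rc Z)$. Hence $\hat\lambda_{r_\tau+1}/d^\tau\to\infty$ in probability.
\end{rmk}

\section{Proofs}\label{sec:proof}

The following conventions are in force from now on.
\begin{itemize}
\item $t_i=i/n$ and $\mcl I_i=(t_{i-1},t_i]$. We write $\E_i$ and $P_i$ for conditional expectation and probability given $\mcl F_{t_i}$.
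\item $\Delta_i^nV=V_{t_i}-V_{t_{i-1}}$. For an $\mathbb R^d$-valued $V$, the matrix with these columns is $\Delta^nV$. Since $\|\rc V\|=\|\Delta^nV\|^2$, the map $V\mapsto\|\rc V\|^{1/2}$ is a seminorm.
\end{itemize}
We also record some properties of $\Phi$. It increases in $L$, and for $a\geq1$ the definition gives
\begin{equation}\label{eq:phi1}
\Phi(a\rho,L)\vee\Phi(\rho,aL)\leq a^2\Phi(\rho,L),\qquad
\Phi(\rho,|\log\rho|)\leq3(1+\rho).
\end{equation}
For the first bound, use $1+|\log\rho|\leq a(1+|\log(a\rho)|)$. Since $\log(d\vee n)=\log(d\wedge n)+|\log(d/n)|$, it follows that
\begin{equation}\label{eq:phi2}
\Phi\bra{ad/n,\,a\log(d\vee n)}\leq12a^4\varphi(d,n).
\end{equation}

\subsection{Proofs for Section \ref{sec:main}}

\subsubsection{Proof of Theorem \ref{thm:upper}}

Most of the work concerns a normalized jump martingale.
\begin{enumerate}[label={\normalfont[M]}]
\item\label{M} $J=\delta\star(\mu-\nu)$, where $\delta$ is predictable, $|\delta|\leq1$ and $\int_E|\delta(s,z)|^2\lambda(dz)\leq n\rho$ for a constant $\rho>0$. Moreover, $[J,J]_1\preceq I$ almost surely.
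\end{enumerate}

\begin{proposition}\label{prop:small}
Let \ref{M} hold and let $L\geq1$. With probability at least $1-3dne^{-L}$,
\[
\norm{\rc J}\lesssim1+\frac{L}{\log(1+1/\rho)}.
\]
\end{proposition}

\begin{proposition}\label{prop:large}
Let \ref{M} hold with $\rho\geq1$ and let $L\geq1$. With probability at least $1-3de^{-L}$,
\[
\norm{\rc J}\lesssim L^2+\frac{\rho L}{\log(e\rho)}.
\]
\end{proposition}

We use three known tools, which are proved in Appendix \ref{app:tools} in the form needed here. The first two are versions of the matrix Freedman and Chernoff bounds \cite{Ol09,Tr11,Tr12,BGM18}. The third is Krein's trace formula for a rank-one perturbation (cf.~\cite[Chapter 11]{Si05}).

\begin{lemma}\label{lem:cont}
Let $h$ be a predictable function whose values are symmetric $k\times k$ matrices. Suppose that $\|h\|\leq1$ and that $\|h\|^2\star\nu_1$ is bounded. Let $L>0$.
\begin{enumerate}[label={\normalfont(\alph*)}]
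\item With probability at least $1-ke^{-L}$, $h\star(\mu-\nu)_t\preceq h^2\star\nu_t+LI$ for all $t$.
\item If also $h\succeq0$ and $\|h\|\star\nu_1$ is bounded, then $h\star\nu_1\preceq2h\star\mu_1+2LI$ with probability at least $1-ke^{-L}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:disc}
For $i=1,\dots,n$, let $U_i$ and $V_i$ be bounded symmetric $d\times d$ random matrices, measurable with respect to $\mcl F_{t_i}$ and $\mcl F_{t_{i-1}}$ respectively. Suppose that
\[
\E_{i-1}[\tr e^{H+U_i}]\leq\tr\bra{e^H(I+V_i)}
\]
for every bounded, symmetric, $\mcl F_{t_{i-1}}$-measurable $H$. Then $\sum_iU_i\preceq\sum_iV_i+LI$ with probability at least $1-de^{-L}$.
\end{lemma}

\begin{lemma}\label{lem:shift}
For a symmetric matrix $H$, a vector $x$ and $f\in C^1(\mathbb R)$,
\[
\tr f(H+xx^\top)-\tr f(H)=\int_{\mathbb R}f'(y)1_{\{x^\top(yI-H)^{-1}x>1\}}dy.
\]
In particular, $\Leb\{y:x^\top(yI-H)^{-1}x>1\}=|x|^2$.
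\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{prop:small}]
Set $\rho_1=\rho\vee\rho^{1/2}$, $\rho_2=\rho\vee\rho^{1/4}$ and $\eps=\sqrt{\rho/(\rho_1L)}$. Note that $\rho_1\leq\rho_2\wedge\rho_2^2$ and $\eps^2L\leq1$. Write $J=U-V+S$, where
\[
U=(\delta1_{\{|\delta|>\eps\}})\star\mu,\qquad
V=(\delta1_{\{|\delta|>\eps\}})\star\nu,\qquad
S=(\delta1_{\{|\delta|\leq\eps\}})\star(\mu-\nu).
\]
We treat the three terms in turn.

\smallskip\noindent\textbf{Step 1.}
Let $N_i$ count the jumps of $J$ in $\mcl I_i$ with norm larger than $\eps$. Its compensator is at most $\rho/\eps^2=\rho_1L$. The exponential martingale of a counting process therefore gives $\E e^{sN_i}\leq\exp\{(e^s-1)\rho_1L\}$ for $s>0$. Choose $s=\log(1+1/\rho_1)$, so that $P(N_i>2L/s)\leq e^{-L}$. By the Cauchy--Schwarz inequality, $\Delta_i^nU(\Delta_i^nU)^\top\preceq N_i\Delta^n_i[J,J]$. Hence, outside an event of probability at most $ne^{-L}$,
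\begin{equation}\label{eq:U}
\norm{\rc U}\leq\max_iN_i\leq\frac{2L}{\log(1+1/\rho_1)}.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Let $h=|\delta|^{-2}\delta\delta^\top1_{\{|\delta|>\eps\}}$. For $x\in\mathbb R^d$, the Cauchy--Schwarz inequality gives
\[
(x^\top\Delta_i^nV)^2\leq\Delta^n_i(|\delta|^2\star\nu)\;x^\top\Delta_i^n(h\star\nu)x.
\]
Thus $\rc V\preceq\rho\,(h\star\nu_1)$. Also $h\star\mu_1\preceq\eps^{-2}[J,J]_1\preceq\eps^{-2}I$. By Lemma \ref{lem:cont}(b), outside an event of probability at most $de^{-L}$,
\begin{equation}\label{eq:V}
\norm{\rc V}\leq2\rho(\eps^{-2}+L)\leq4\rho_1L.
\end{equation}

\smallskip\noindent\textbf{Step 3.}
Put $\zeta=\delta1_{\{|\delta|\leq\eps\}}$. Lemma \ref{lem:cont}(b) with $h=\eps^{-2}\zeta\zeta^\top$ shows that, outside an event of probability at most $de^{-L}$,
\begin{equation}\label{eq:S1}
(\zeta\zeta^\top)\star\nu_1\preceq(2+2\eps^2L)I\preceq4I.
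\end{equation}
Define a left-continuous adapted process by $X_0=0$ and $X_t=S_{t-}-S_{t_{i-1}}$ for $t\in\mcl I_i$. For each $i$, apply Lemma \ref{lem:cont}(a) to
\[
h=\sqrt{L/\rho_1}\begin{pmatrix}0&\zeta\\\zeta^\top&0\end{pmatrix}1_{\mcl I_i}.
\]
Here $\|h\|\leq\sqrt\rho/\rho_1\leq1$ and $h^2\star\nu_1\preceq LI$. For $t\in\mcl I_i$, the largest eigenvalue of $h\star(\mu-\nu)_t$ is $\sqrt{L/\rho_1}\,|S_t-S_{t_{i-1}}|$. Hence, outside an event of probability at most $n(d+1)e^{-L}$,
\begin{equation}\label{eq:S2}
\sup_t|X_t|\leq R:=2\sqrt{\rho_1L}.
\end{equation}

Now introduce the weight $\phi_t=2-n(t-t_{i-1})$, $t\in\mcl I_i$, which falls from $2$ to $1$ over each interval. Integrate $\phi_t(S_t-S_{t_{i-1}})(S_t-S_{t_{i-1}})^\top$ by parts over $\mcl I_i$ and sum over $i$. With $g=\phi\,(X\zeta^\top+\zeta X^\top)$, this gives
\begin{equation}\label{eq:weighted}
\rc S=g\star(\mu-\nu)_1+\int_0^1\phi_t\,d[S,S]_t-n\int_0^1X_tX_t^\top dt.
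\end{equation}
Let $T=\inf\{t:|X_t|>R\}\wedge1$ and $\tilde g=g1_{(0,T]}$. By left continuity, $|X|\leq R$ on $[0,T]$, so $\|\tilde g\|\leq4R\eps=8\sqrt\rho\leq8\rho_2$. The inequality $(B+B^\top)^2\preceq2(BB^\top+B^\top B)$ yields
\[
\tilde g^2\star\nu_1\preceq8n\rho\int_0^1X_tX_t^\top dt+8R^2(\zeta\zeta^\top)\star\nu_1.
\]
Apply Lemma \ref{lem:cont}(a) to $\tilde g/(8\rho_2)$. If \eqref{eq:S1} holds, then outside a further event of probability at most $de^{-L}$,
\[
\tilde g\star(\mu-\nu)_1\preceq\frac{\tilde g^2\star\nu_1}{8\rho_2}+8\rho_2LI
\preceq n\int_0^1X_tX_t^\top dt+\bra{\frac{16\rho_1}{\rho_2}+8\rho_2}LI.
\]
Under \eqref{eq:S2} we have $T=1$, so this bound can be inserted in \eqref{eq:weighted}. The two time integrals of $XX^\top$ cancel, and we are left with
\begin{equation}\label{eq:S}
\norm{\rc S}\leq2+24\rho_2L.
\end{equation}

The exceptional probabilities add up to at most $(dn+2n+3d)e^{-L}\leq3dne^{-L}$. Finally, for $k=1,2$,
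\[
\rho_k\leq\frac1{\log(1+1/\rho_k)}\leq\frac4{\log(1+1/\rho)}.
\]
The proposition follows from \eqref{eq:U}, \eqref{eq:V} and \eqref{eq:S}.
\end{proof}

We turn to Proposition \ref{prop:large}. Its first ingredient is a tail bound in which $\rho$ affects only the point where exponential decay begins. The prefactor is the variance itself, which will let us sum over spectral subspaces. The proof uses a recursion for a self-normalized quadratic form that goes back to Lai and Wei \cite{LW82}.

\begin{lemma}\label{lem:tail}
Let $M=\zeta\star(\mu-\nu)$ for a predictable $\mathbb R^d$-valued function $\zeta$. Suppose that $|\zeta|\leq1$, $[M,M]_1\preceq I$ a.s.~and $|\zeta|^2\star\nu_1\leq\rho$, where $\rho\geq1$. Then
\[
P(|M_1|\geq x)\leq e^{-x/12}\E|M_1|^2\qquad\text{for all }x\geq6\sqrt\rho.
\]
\end{lemma}

\begin{proof}
Let $y=x/\sqrt2\geq4\sqrt\rho$ and $\theta=1/(4y)\leq1/16$. Define
\[
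A=|\zeta|^2\star\nu,\qquad G=(I+[M,M])^{-1},\qquad q=M^\top GM,\qquad T=\inf\{t:q_t\geq y^2\}\wedge1.
\]
Since $G\succeq I/2$, the event $|M_1|\geq x$ implies $q_T\geq y^2$.

For $0<t\leq T$, put $a=M_{t-}^\top G_{t-}\Delta M_t$ and $s=\Delta M_t^\top G_{t-}\Delta M_t$. Then $0\leq s\leq|\Delta M_t|^2\leq1$ and $|a|\leq\sqrt{q_{t-}s}\leq y$. The Sherman--Morrison formula and $(a+s)^2\geq a^2/2-s^2$ give
\[
\Delta q_t=2a+s-\frac{(a+s)^2}{1+s}\leq2a-\frac{a^2}4+\frac{3s}2.
\]
As $|2\theta a|\leq1/2$ and $\theta\leq1/16$, we have $\theta(2a-a^2/4)\leq2\theta a-(2\theta a)^2\leq\log(1+2\theta a)$. Therefore
\begin{equation}\label{eq:jump}
e^{\theta\Delta q_t}-1-2\theta a\leq(1+2\theta a)(e^{3\theta s/2}-1)\leq3\theta|\Delta M_t|^2.
\end{equation}

The process $Q=e^{\theta q}$ is a smooth function of $(M,[M,M])$. The martingale $M$ has no continuous martingale part, and $[M,M]$ is the sum of its jumps. It\^o's formula thus reads
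\[
Q_t=1+2\theta\int_0^tQ_{u-}M_{u-}^\top G_{u-}dM_u
+\sum_{u\leq t}Q_{u-}\bra{e^{\theta\Delta q_u}-1-2\theta M_{u-}^\top G_{u-}\Delta M_u}.
\]
By \eqref{eq:jump}, $Q-3\theta\int Q_-dA$ is a local supermartingale on $[0,T]$. Since $A$ is continuous, the product rule shows that the same is true of $(Q-1)e^{-3\theta A}-3\theta A$. This process is bounded below and starts at zero, so
\[
\E[(Q_T-1)e^{-3\theta A_T}]\leq3\theta\E A_1=3\theta\E|M_1|^2.
\]
We have $Q\geq1$, $\theta y^2=y/4\geq1$ and $3\theta\rho\leq y/8$. Consequently,
\[
P(q_T\geq y^2)\leq\frac{3\theta e^{3\theta\rho}}{e^{y/4}-1}\E|M_1|^2\leq6\theta e^{-y/8}\E|M_1|^2\leq e^{-x/12}\E|M_1|^2.\qedhere
\]
\end{proof}

Assume \ref{M} with $\rho\geq1$. Write $\xi_i=\Delta_i^nJ$ and $\Sigma_i=\E_{i-1}[\xi_i\xi_i^\top]=\E_{i-1}[\Delta^n_i[J,J]]$. Let $\Pi$ be an $\mcl F_{t_{i-1}}$-measurable orthogonal projection. Applying Lemma \ref{lem:tail} to $\zeta=1_B1_{\mcl I_i}\Pi\delta$ for every $B\in\mcl F_{t_{i-1}}$, we get
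\begin{equation}\label{eq:proj}
P_{i-1}(|\Pi\xi_i|\geq x)\leq e^{-x/12}\tr(\Pi\Sigma_i)\quad\text{a.s.},\qquad x\geq6\sqrt\rho.
\end{equation}

The next lemma is the key step. For vectors of norm at most $R$, the matrix Chernoff argument uses an exponential parameter of order roughly $R^{-2}$. With \eqref{eq:proj} we can take it as large as a multiple of $R^{-1}\wedge(\rho^{-1}\log(e\rho))$.

\begin{lemma}\label{lem:key}
Let \ref{M} hold with $\rho\geq1$ and let $R\geq6\sqrt\rho$. Define
\[
w=\frac14\log(e\rho),\qquad\theta=\bra{\frac{144\rho}w+384R}^{-1},\qquad\bar\xi_i=\xi_i1_{\{|\xi_i|\leq R\}}.
\]
Then, for every bounded, symmetric, $\mcl F_{t_{i-1}}$-measurable matrix $H$,
\[
\E_{i-1}\bigl[\tr e^{H+\theta\bar\xi_i\bar\xi_i^\top}\bigr]\leq\tr\bra{e^H(I+\Sigma_i)}.
\]
\end{lemma}

\begin{proof}
Let $x=\sqrt\theta\,\bar\xi_i$. For $k\in\mathbb Z$, $y\in\mathbb R$ and integers $m\geq0$, set $w_m=2^mw$ and
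\[
x_k=1_{[(k-1)w,(k+1)w)}(H)x,\qquad
\Pi_{y,m}=1_{(w_m,2w_m]}(yI-H),\qquad
\Gamma(y)=\sum_{m\geq0}\frac{|\Pi_{y,m}x|^2}{w_m}.
\]
Take $y\in[kw,(k+1)w)$ outside the spectrum of $H$, and expand $x^\top(yI-H)^{-1}x$ in an eigenbasis. Eigenvalues of size at least $(k+1)w$ contribute non-positive terms. Those below $(k-1)w$ lie more than $w$ below $y$. Hence
\[
x^\top(yI-H)^{-1}x\leq x_k^\top(yI-H)^{-1}x_k+\Gamma(y).
\]
Lemma \ref{lem:shift} now gives $\tr e^{H+xx^\top}-\tr e^H\leq D_1+D_2$, where
\[
D_1=\sum_{k\in\mathbb Z}e^{(k+1)w}\Leb\{y:2x_k^\top(yI-H)^{-1}x_k>1\},\qquad
D_2=\int_{\mathbb R}e^y1_{\{\Gamma(y)>1/2\}}dy.
\]

By the last assertion of Lemma \ref{lem:shift}, the Lebesgue measure in $D_1$ equals $2|x_k|^2$. Each real number belongs to exactly two of the intervals $[(k-1)w,(k+1)w)$, so $D_1\leq4e^{2w}x^\top e^Hx$. Since $e^{2w}=\sqrt{e\rho}$ and $\theta\leq1/(2304\sqrt\rho)$,
\begin{equation}\label{eq:near}
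\E_{i-1}[D_1]\leq0.01\tr(e^H\Sigma_i).
\end{equation}

To bound $D_2$, put $s_m=6\sqrt\rho\vee48w_m$. If $|\Pi_{y,m}\xi_i|<s_m$ for all $m$, then
\[
\Gamma(y)\leq\theta\sum_{m\geq0}\frac{s_m^2\wedge R^2}{w_m}
\leq\theta\sum_{m\geq0}\cbra{\frac{36\rho}{w_m}+\bra{48^2w_m\wedge\frac{R^2}{w_m}}}
\leq\theta\bra{\frac{72\rho}w+192R}=\frac12.
\]
Here the sum of the minima was split at $w_m=R/48$ into two geometric series, each at most $96R$. Thus \eqref{eq:proj} implies
\[
P_{i-1}(\Gamma(y)>1/2)\leq\sum_{m\geq0}e^{-4w_m}\tr(\Pi_{y,m}\Sigma_i)
\leq\tr\bra{e^{-2(yI-H)}1_{(w,\infty)}(yI-H)\,\Sigma_i}.
\]
For real $a$ we have $\int_{a+w}^\infty e^ye^{-2(y-a)}dy=e^{a-w}$. Fubini's theorem therefore yields
\[
\E_{i-1}[D_2]\leq e^{-w}\tr(e^H\Sigma_i)\leq0.8\tr(e^H\Sigma_i).
\]
Adding this to \eqref{eq:near} proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:large}]
Take $R=6\sqrt\rho\vee12L$ in Lemma \ref{lem:key}. By \eqref{eq:proj} with $\Pi=I$,
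\[
P(\bar\xi_i\neq\xi_i\text{ for some }i)\leq e^{-L}\E[\tr[J,J]_1]\leq de^{-L}.
\]
By Lemmas \ref{lem:disc} and \ref{lem:key}, $\theta\sum_i\bar\xi_i\bar\xi_i^\top\preceq\sum_i\Sigma_i+LI$ with probability at least $1-de^{-L}$.

Next let $B_i=\Delta_i^n[J,J]$. Since $0\preceq B_i\preceq I$, we have $e^{-B_i}\preceq I-B_i/2$. The Golden--Thompson inequality $\tr e^{A+B}\leq\tr(e^Ae^B)$ then shows that Lemma \ref{lem:disc} applies with $U_i=-B_i$ and $V_i=-\Sigma_i/2$. Hence $\sum_i\Sigma_i\preceq2[J,J]_1+2LI\preceq4LI$ with probability at least $1-de^{-L}$.

Altogether, $\|\rc J\|\leq5L/\theta$ with probability at least $1-3de^{-L}$. Since $\sqrt\rho\lesssim\rho/\log(e\rho)$, we have $1/\theta\lesssim L+\rho/\log(e\rho)$, and the claim follows.
\end{proof}

Use Proposition \ref{prop:small} when $\rho\leq L$ and Proposition \ref{prop:large} when $\rho>L$. The quantity $1/\log(1+1/\rho)$ has order $1/(1+|\log\rho|)$ for $\rho\leq1$ and order $\rho$ for $\rho\geq1$. We conclude that under \ref{M}, for every $L\geq1$,
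\begin{equation}\label{eq:mart}
\norm{\rc J}\lesssim\Phi(\rho,L)\qquad\text{with probability at least }1-3dne^{-L}.
\end{equation}

It remains to pass from $J$ to $Z$. We do so without using part (ii) of \ref{SH}, because this will also settle the localization.

\begin{lemma}\label{lem:reduce}
Suppose that part {\normalfont(i)} of \ref{SH} holds. Let $\Omega_\Lambda=\{\|[Z,Z]_1\|\leq\Lambda\}$ and $\Xi=1_{\{|\delta|^2>\Lambda\}}\star\nu$. Denote by $B_\alpha$ the expression in braces in \eqref{eq:upper}. Then $\E[e^{\Xi_1}1_{\Omega_\Lambda}]\leq1$, and there is a universal constant $C$ such that, for all $\alpha\in(0,1)$,
\[
P\bra{\Omega_\Lambda\cap\cbra{\norm{\rc Z}>C\Lambda B_\alpha+C\frac{\ol\gamma d}n\Xi_1}}\leq\alpha.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.}
If $|\delta|^2>\Lambda$, then $\sum_j\gamma_j^2\geq\sum_j(\delta_j^2\wedge1)\geq1$. Hence $\Xi_1\leq\ol\gamma d$. The counting process $N=1_{\{|\delta|^2>\Lambda\}}\star\mu$ vanishes on $\Omega_\Lambda$, because $|\Delta Z_t|^2\leq\|[Z,Z]_1\|$. The process $e^{\Xi}1_{\{N=0\}}$ is the stochastic exponential of $\Xi-N$ and so is a non-negative local martingale. This proves the first claim.

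Let $\delta^0=\delta1_{\{|\delta|^2\leq\Lambda\}}$. As $\Lambda\geq1$, we have $|\delta_j^0|\leq\sqrt\Lambda\gamma_j$, so $J^0=\delta^0\star(\mu-\nu)$ is well defined. Rearranging \eqref{eq:ito} gives
\[
Z=Z_0+A+M+J^0+D+(\delta1_{\{|\delta|^2>\Lambda\}})\star\mu,
\]
where $A_t=\int_0^tb_sds$, $M_t=\int_0^t\sigma_sdW_s$ and $D=\psi\star\nu$ with $\psi=\kappa'(\delta^0)-\kappa(\delta)1_{\{|\delta|^2>\Lambda\}}$. The last term of the decomposition is zero on $\Omega_\Lambda$. Put $u=\log(3/\alpha)$.

\smallskip\noindent\textbf{Step 2.}
The continuous terms are covered by \cite[Theorem 2.1]{Ko23}; here is a short direct argument. First, $\|\rc A\|\leq\sum_i|\Delta^n_iA|^2\leq\Lambda d/n$. For unit vectors $x\in\mathbb R^d$ and $y\in\mathbb R^n$, the variable $x^\top(\Delta^nM)y$ is the terminal value of a continuous martingale with quadratic variation at most $\Lambda/n$. It therefore exceeds $v>0$ with probability at most $e^{-nv^2/(2\Lambda)}$. The norm $\|\Delta^nM\|$ is at most twice the maximum of this variable over $1/4$-nets of the two spheres, which can be chosen with at most $9^d$ and $9^n$ points. Thus, with probability at least $1-\alpha/3$,
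\[
\norm{\rc M}\leq8\Lambda\frac{(d+n)\log9+u}n.
\]

\smallskip\noindent\textbf{Step 3.}
Let $T=\inf\{t:\|[J^0,J^0]_t\|>\Lambda\}\wedge1$. Then $T=1$ on $\Omega_\Lambda$, and $\|[J^0,J^0]_T\|\leq2\Lambda$ almost surely. Hence $J_t=(2\Lambda)^{-1/2}J^0_{t\wedge T}$ satisfies \ref{M} with $\rho=\ol\gamma d/n$. Apply \eqref{eq:mart} with $L=\log(9dn/\alpha)\leq4\log((d\vee n)/\alpha)$ and use \eqref{eq:phi1}. This shows that $\|\rc{J^0}\|\lesssim\Lambda B_\alpha$ on $\Omega_\Lambda$, outside an event of probability at most $\alpha/3$.

Finally, $|\psi_j|\leq\gamma_j\{(\delta^0_j)^2+1_{\{|\delta|^2>\Lambda\}}\}^{1/2}$, since $|\delta_j|>1$ forces $\gamma_j\geq1$. By the Cauchy--Schwarz inequality,
\[
\norm{\rc D}\leq\sum_{i=1}^n|\Delta_i^nD|^2\leq\frac{\ol\gamma}n\bra{|\delta^0|^2\star\nu_1+d\,\Xi_1}.
\]
Apply Lemma \ref{lem:cont}(b) to the scalar function $h=|\delta^0|^21_{(0,T]}/(2\Lambda)$, for which $h\star\mu_1=\tr[J,J]_1\leq d$. We obtain $|\delta^0|^2\star\nu_T\leq4\Lambda(d+u)$ with probability at least $1-\alpha/3$. The bounds for $A$, $M$, $J^0$ and $D$ together give the second claim.
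\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
Under \ref{SH} we have $P(\Omega_\Lambda)=1$. The first claim of Lemma \ref{lem:reduce} then forces $\Xi_1=0$ a.s., and the second claim becomes \eqref{eq:upper}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:lower}}

Let $E=\mathbb R$ with Lebesgue measure $\lambda$, let $W$ be one-dimensional, and let $\mcl F_0$ carry an infinite sequence of independent standard normal variables, independent of $(W,\mu)$. Write $\rho=d/n$ and $\ell=\log(d\wedge n)$. Call a quantity $x$ \emph{attained} if some process satisfying \ref{SH} with $\Lambda=\ol\gamma=1$ has $\|\rc Z\|\gtrsim x$ with probability at least $1/2$. By the definition of $\varphi$, it is enough to attain each of
\[
1\vee\rho,\qquad
\frac\ell{1+|\log\rho|}\ \ (\text{if }\rho\leq1),\qquad
\ell(\rho\wedge\ell)\ \ (\text{if }\rho>1),\qquad
\frac{\rho\ell}{1+\log\rho}\ \ (\text{if }\rho>\ell).
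\]
Indeed, for given $d$ and $n$ we may then use the process that belongs to the largest of these.

\smallskip\noindent\textbf{Step 1.}
The process $Z_t=(t,\dots,t)^\top$ has $\|\rc Z\|=\rho$. For $Z=(W,0,\dots,0)^\top$, the norm $\|\rc Z\|$ is distributed as $\chi_n^2/n$. Its reciprocal has mean $n/(n-2)\leq3$, so it is at least $1/6$ with probability at least $1/2$. Thus $1\vee\rho$ is attained.

\smallskip\noindent\textbf{Step 2.}
Let $d_0$ be the largest power of two not exceeding $d$. Padding the columns of a Hadamard matrix with zeros gives orthogonal vectors $v_1,\dots,v_{d_0}\in\{0,\pm1\}^d$ with $|v_i|^2=d_0>d/2$. Let $q=d_0\wedge n$, so that $\ell/2\leq\log q\leq\ell$.

Given an integer $k\geq1$ and $\theta>0$, put $a=(kd\vee n\theta)^{-1/2}$ and $N_t=\mu((0,t]\times[0,n\theta])$. The increments $\Delta_i^nN$ are independent Poisson variables with mean $\theta$. Let $T_i$ be the smaller of $t_i$ and the time of the $k$-th jump of $N$ after $t_{i-1}$. Define
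\[
\delta(s,z)=a1_{[0,n\theta]}(z)\sum_{i=1}^qv_i1_{(t_{i-1},T_i]}(s),\qquad Z=\delta\star(\mu-\nu).
\]
Since $a\leq1$, we have $\kappa(\delta)=\delta$. Moreover, $a^2n\theta\leq1$ and $[Z,Z]_1\preceq ka^2\sum_iv_iv_i^\top\preceq I$. So \ref{SH} holds with $\gamma_j=a1_{[0,n\theta]}$ and $\Lambda=\ol\gamma=1$. We will use $\|\rc Z\|\geq\max_i|\Delta_i^nZ|^2$.

Suppose that $\rho\leq1$, and take $k=\lfloor\log q/\log(4/\rho)\rfloor$. If $k=0$, then $\ell\lesssim1+|\log\rho|$ and Step 1 suffices. Otherwise take $\theta=k\rho/2$, which gives $a^2=1/(kd)$ and
\[
P(\Delta_i^nN\geq k)\geq e^{-\theta}(\theta/k)^k\geq(\rho/4)^k\geq1/q.
\]
With probability at least $1-e^{-1}$, some $i\leq q$ has $\Delta_i^nN\geq k$. For this $i$,
\[
|\Delta_i^nZ|^2\geq a^2(k-\theta)^2d_0\geq k/8\gtrsim\ell/(1+|\log\rho|).
\]

Suppose that $\rho>1$, and take $k=1$ and $\theta=\log q$. Then $P(\Delta_i^nN=0)=1/q$. With probability at least $1-e^{-1}$, some $i\leq q$ has $\Delta_i^nN=0$. For this $i$,
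\[
|\Delta_i^nZ|^2=a^2\theta^2d_0\geq\theta(\rho\wedge\theta)/2\geq\ell(\rho\wedge\ell)/8.
\]

\smallskip\noindent\textbf{Step 3.}
Now let $\rho>\ell$, so that $d>n$ and $\ell=\log n$. Put
\[
m=\lceil2\rho^2\rceil\geq3,\qquad K=\left\lfloor\frac\ell{4\log m}\right\rfloor.
\]
If $K<16$, then $\ell\lesssim1+\log\rho$ and Step 1 suffices. Assume therefore that $K\geq16$. Then $K\gtrsim\ell/(1+\log\rho)$, and our task is to attain $\rho K$. Note that $K\leq\rho/4$ and $m^{4K}\leq n<d$. This step constructs the process and the next one analyzes it.

Take the complete $m$-ary tree of depth $K$ with root $o$, and write $|v|$ for the depth of a vertex $v$. There are fewer than $m^K\leq n$ internal vertices, the root included. Assign distinct sampling intervals to them, in such a way that deeper vertices receive earlier intervals. Cut the interval of an internal vertex $u$ into $m$ equal half-open pieces $\mcl J_v$, one for each child $v$ of $u$.

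The set $\mcl J_v\times[-nm/2,nm/2]$ has $\nu$-measure one. If $\mu$ has an atom there, let $T_v$ be the time of the earliest one, let $\epsilon_v$ be the sign of its mark, and set $\chi_v=1$. If not, let $T_v$ be the right endpoint of $\mcl J_v$, and set $\epsilon_v=1$ and $\chi_v=0$. The $\chi_v$ are independent Bernoulli variables with mean $1-e^{-1}$.

Attach independent $\mcl F_0$-measurable vectors $g_v\sim N(0,I)$ in $\mathbb R^d$ to the leaves. For internal vertices, define recursively
\[
g_u=\frac1{\sqrt m}\sum_{v\text{ child of }u}\epsilon_vg_v.
\]
Let $w_v\in\{\pm1\}^d$ be the vector of signs of $g_v$. Passing to signs is what makes the coordinatewise bound in \ref{SH} hold. By the ordering of the intervals, $w_v$ is known when $\mcl J_v$ begins. Hence the function
\[
\delta(s,z)=\frac{\sgn(z)1_{\{|z|\leq nm/2\}}}{\sqrt{nm}}\sum_{v\neq o}w_v1_{\{s\in\mcl J_v,\,s\leq T_v\}}
\]
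is predictable. The process $Z=\delta\star(\mu-\nu)$ satisfies part (i) of \ref{SH} with $\gamma_j(z)=(nm)^{-1/2}1_{\{|z|\leq nm/2\}}$ and $\Lambda=\ol\gamma=1$. As $\delta$ is odd in $z$, we have $\delta\star\nu=0$. Therefore the increment $X_u$ of $Z$ over the interval of $u$ and the quadratic covariation are
\[
X_u=\frac1{\sqrt{nm}}\sum_{v\text{ child of }u}\chi_v\epsilon_vw_v,\qquad
[Z,Z]_1=\frac1{nm}\sum_{v\neq o}\chi_vw_vw_v^\top.
\]
Let $Z'$ be $Z$ stopped when $\|[Z,Z]\|$ first exceeds $1/2$. Every jump has squared norm $\rho/m\leq1/2$, so $Z'$ satisfies all of \ref{SH} with $\Lambda=\ol\gamma=1$.

\smallskip\noindent\textbf{Step 4.}
We first show that the stopping rarely takes effect. Given $\mu$, the vectors $g_v$ with $|v|=k$ are independent and standard normal, because they are normalized signed sums over disjoint sets of leaves. The corresponding $w_v$ are thus independent and uniform on $\{\pm1\}^d$. Their Gram matrix $G_k$ satisfies $\E\|G_k-dI\|_F^2\leq m^{2k}d$, so
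\[
P\bra{\max_{1\leq k\leq K}\|G_k\|>2d}\leq\frac1d\sum_{k=1}^Km^{2k}\leq2m^{-2K}\leq\frac18.
\]
Outside this event $\|[Z,Z]_1\|\leq2\rho K/m\leq1/2$, and hence $Z'=Z$.

Next we exhibit a large singular value of $\Delta^nZ$. Set $c_o=1$, and $c_v=\epsilon_vc_u/\sqrt m$ when $v$ is a child of $u$. Then $c_v^2=m^{-|v|}$, and for each $k=0,\dots,K$,
\begin{equation}\label{eq:levels}
g_o=\sum_{|v|=k}c_vg_v,\qquad\sum_{|v|=k}c_v^2=1.
\end{equation}
Consider
\[
S:=\sqrt n\sum_{|u|<K}c_u\,g_o^\top X_u=\sum_{j=1}^dS_j,\qquad
S_j:=g_o^j\sum_{v\neq o}c_v\chi_vw_v^j.
\]
Since $\sum_{|u|<K}c_u^2=K$, we have
\begin{equation}\label{eq:test}
\norm{\rc Z}=\|\Delta^nZ\|^2\geq\frac{S^2}{nK|g_o|^2}.
\end{equation}
Given $\mu$, the $S_j$ are independent and identically distributed. By \eqref{eq:levels}, $\E[g_o^jw_v^j\mid\mu]=c_v\sqrt{2/\pi}$, and so
\[
\E[S_j\mid\mu]=\sqrt{2/\pi}\sum_{v\neq o}m^{-|v|}\chi_v.
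\]
This variable has mean $\sqrt{2/\pi}(1-e^{-1})K\geq K/2$ and variance at most $\sum_{k\geq1}m^{-k}\leq1$. Given $\mu$, both $g_o^j$ and each Rademacher sum $\sum_{|v|=k}c_v\chi_vw_v^j$ have fourth moment at most $3$. The inequalities of H\"older and Minkowski then give $\E[S_j^2\mid\mu]\leq3K^2$. It follows that
\[
\E[S/d]\geq K/2,\qquad\Var(S/d)\leq1+3K^2/d\leq2.
\]
By Chebyshev's inequality, $P(S<dK/4)\leq32/K^2\leq1/8$. By Markov's inequality, $P(|g_o|^2>8d)\leq1/8$. In view of \eqref{eq:test}, we have $\|\rc{Z'}\|\geq\rho K/128$ with probability at least $5/8$. So $\rho K$ is attained.\qed

\subsubsection{Proof of Corollary \ref{coro:BY}}

The processes in Theorem \ref{thm:lower} satisfy \ref{H} with $\Lambda_n=1$. By Theorems \ref{thm:local} and \ref{thm:lower}, the stated bound therefore holds throughout \ref{H} exactly when $\varphi(d,n)=O(1+\rho)$, where $\rho=d/n$. If $|\log\rho|\geq\eps\log n$ with $\eps\in(0,1)$, then \eqref{eq:phi1} gives $\varphi(d,n)\leq3\eps^{-2}(1+\rho)$. If instead $|\log\rho|=o(\log n)$ along a subsequence, then along it
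\[
\frac{\varphi(d,n)}{1+\rho}\geq\frac{\log(d\wedge n)}{1+|\log\rho|}\to\infty.
\]
This proves both implications.\qed

\subsection{Proofs for Section \ref{sec:factor}}

\begin{proof}[\bf Proof of Proposition \ref{prop:factor}]
With $\rho=d/n$, we have
\[
\varphi(d,n)\leq1+\rho+2\log^2d+\frac{\rho\log d}{1+|\log\rho|}.
\]
The last term is at most $2\rho/\tau$ if $\rho\geq d^{\tau/2}$, and at most $d^{\tau/2}\log d$ otherwise. Hence Theorem \ref{thm:local}, \ref{A2} and \eqref{eq:dn} give $\|\rc Z\|=O_p(d^\tau)$.

From here we argue as in \cite[Section 5.2]{Ko23}. Weyl's inequality for singular values yields
\[
\bigl|\hat\lambda_j^{1/2}-\lambda_j(\beta\rc F\beta^\top)^{1/2}\bigr|\leq\|\Delta^nZ\|=O_p(d^{\tau/2}).
\]
The matrix $\rc F$ converges in probability to the invertible matrix $[F,F]_1$. Thus $\lambda_j(\beta\rc F\beta^\top)\asymp_pd^{\alpha_j}$ for $j\leq r$, while the other eigenvalues vanish. The assertions on $\hat\lambda_j$ follow.

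Since $g(d)\to\infty$ and $g(d)=o(d^\eps)$ for all $\eps>0$, we get $\hat\lambda_{r_\tau+1}/(d^\tau g(d))\to0$ in probability. If $r_\tau\geq1$, we also get $\hat\lambda_{r_\tau}/(d^\tau g(d))\to\infty$ in probability. With probability tending to one, the inequality defining either estimator therefore fails for all $j>r_\tau$, and holds for $j=r_\tau$ when $r_\tau\geq1$.
\end{proof}

\appendix
\section*{Appendix}
\section{Additional proofs}

\subsection{Proof of Theorem \ref{thm:local}}

Fix $\alpha\in(0,1)$. Let $(T_m)$ be a localizing sequence for the process $h$ in \ref{H}. Choose $m$ so that $S=T_m\wedge\tau_m$ satisfies $P(S<1)\leq\alpha$. Then choose $K\geq1$ so that $h\leq K$ on $(0,S]$ and $P(\|[Z,Z]_1\|>K\Lambda_n)\leq\alpha$ for all large $n$.

Stopping $Z$ at $S$ multiplies its coefficients by $1_{(0,S]}$. The stopped process thus satisfies part (i) of \ref{SH} with $\Lambda=K\Lambda_n$ and $\ol\gamma=1\vee\ol\gamma_m$, and it equals $Z$ on $\{S=1\}$. Apply Lemma \ref{lem:reduce} to it. The first claim of the lemma gives $P(\Omega_\Lambda\cap\{\Xi_1>\log(1/\alpha)\})\leq\alpha$. Hence, for large $n$ and with probability at least $1-4\alpha$,
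\[
\norm{\rc Z}\leq CK\Lambda_nB_\alpha+C\frac{\ol\gamma d}n\log\frac1\alpha.
\]
By \eqref{eq:phi1} and \eqref{eq:phi2}, the right-hand side is at most $C'\Lambda_n\varphi(d,n)$, where $C'$ depends only on $\alpha$, $K$ and $\ol\gamma$. None of these depends on $n$, and $\alpha$ was arbitrary.\qed

\subsection{Proofs of Lemmas \ref{lem:cont}--\ref{lem:shift}}\label{app:tools}

\begin{proof}[\bf Proof of Lemma \ref{lem:cont}]
Let $H=h\star(\mu-\nu)-(e^h-I-h)\star\nu$. The derivative of $\tr e^H$ in the direction $A$ is $\tr(e^HA)$. By It\^o's formula, $\tr e^{H_t}$ is therefore the sum of a local martingale starting at $k$ and the process
\[
\cbra{\tr e^{H_-+h}-\tr(e^{H_-}e^h)}\star\nu_t.
\]
The integrand is non-positive by the Golden--Thompson inequality. So $\tr e^H$ is a non-negative supermartingale. By the maximal inequality, $H_t\preceq LI$ for all $t$ with probability at least $1-ke^{-L}$. Part (a) follows because $e^x-1-x\leq x^2$ for $|x|\leq1$. For part (b), replace $h$ by $-h$. Then $H=(I-e^{-h})\star\nu-h\star\mu$, and $1-e^{-x}\geq x/2$ on $[0,1]$.
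\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:disc}]
Convexity of $A\mapsto\tr e^A$ gives $\tr(e^H(I+V_i))\leq\tr e^{H+V_i}$. Let $H_i=\sum_{j\leq i}(U_j-V_j)$, and use the hypothesis with $H=H_{i-1}-V_i$. This yields $\E_{i-1}[\tr e^{H_i}]\leq\tr e^{H_{i-1}}$. Hence $\E\tr e^{H_n}\leq d$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:shift}]
Let $s(y)$ be the number of eigenvalues of $H+xx^\top$ above $y$, minus the same number for $H$. Then $\tr f(H+xx^\top)-\tr f(H)=\int f'(y)s(y)dy$, and $s(y)\in\{0,1\}$ by interlacing. For $y$ outside both spectra, the number
\[
\frac{\det(yI-H-xx^\top)}{\det(yI-H)}=1-x^\top(yI-H)^{-1}x
\]
has sign $(-1)^{s(y)}$. Thus $s(y)=1$ exactly when $x^\top(yI-H)^{-1}x>1$. The last assertion is the case $f(y)=y$.
\end{proof}

\end{document}
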